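\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\pgl}{\mathfrak{pgl}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Fil}{Fil}
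\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Gal}{Gal}

\title{A short proof of uniform boundedness of rational points\\ on curves with good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the curves of a given genus $g\ge2$ over a number field, with good reduction outside a given finite set of primes, have a bounded number of rational points. The Mordell Conjecture is not assumed, and is reproved along the way. We apply the method of Lawrence--Venkatesh to Kodaira's double covers, twisted by characters of large prime order. Their monodromy is computed from complex reflections, and passing to the socle of the Galois representation removes any need for semisimplicity.
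\end{abstract}

\section{Introduction}

A family of curves $\cZ\to\cU$ over a ring of $S$-integers attaches a Galois representation to each integral point of its base:
\[ b\longmapsto \rho_b=H^1_\et(\cZ_{\bar b},\Q_p). \]
The method of Lawrence--Venkatesh \cite{LV} sets two properties of $\rho_b$ against each other. Globally, a lemma of Faltings leaves only finitely many possibilities for its semisimplification. Locally at $p$, it moves with $b$, as one sees from a $p$-adic period map. Lawrence--Venkatesh proved the Mordell Conjecture in this way. Lemos--Torzewski \cite{LT} then applied their results over the moduli space of curves, to give a proof of the following statement.

\begin{theorem}\label{t:main}
For every number field $F$, finite set $S$ of primes of $F$ and integer $g\ge2$, there is a constant $N(F,S,g)$ such that every smooth projective curve $C/\OO_{F,S}$ of genus $g$ satisfies
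\[ \#C(F)\le N(F,S,g). \]
\end{theorem}

The theorem is originally a consequence of Faltings' proofs of the Shafarevich and Mordell Conjectures \cite{Fal83}. That route was recently shortened by Xie--Yang \cite{XY} and Yap \cite{Yap}. They obtain the isogeny theorem, semisimplicity and the finiteness of isogeny classes from non-archimedean equidistribution and the corresponding theorems over finite fields, after which one applies Torelli's theorem and Parshin's construction. The theorem also follows from the uniform version of Vojta's method due to Dimitrov--Gao--Habegger \cite{DGH}, since descent bounds the Mordell--Weil rank.

The proof in this note uses no heights, equidistribution or isogeny theorem. It is closest to \cite{LV,LT}, but quotes no result from either paper. Beyond standard geometry of curves and their moduli, its inputs are the theorems of Hermite, Chebotarev and Kronecker--Weber, the Weil bounds, and the crystalline comparison theorems for curves. It simplifies the earlier argument in three places.

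\begin{enumerate}[i)]
\item \emph{The family.} Let $X\to C$ be an \'etale double cover. To $x\in C$ we attach a double cover of $X$ branched at the two points above $x$, and we twist its cohomology by the characters $\psi$ of $\Jac(X)[q]$. The rank of a twist does not depend on $q$. We choose $q$ after $p$, so the Frobenius orbits of characters are automatically long at every place above $p$. This replaces the Hurwitz spaces of $\mathrm{Aff}(q)$-covers and the ``size'' estimate.

\item \emph{Semisimplicity.} The socle of $\rho_b$ is semisimple, so it belongs to a finite list. A representation from this list can embed in $\rho_b$ only if the Hodge filtrations of many twists contain certain vectors. Along a Frobenius orbit these vectors depend on a bounded number of parameters. A single dimension count then replaces the separate treatments of simple and non-simple representations, together with ``friendly'' places and ``bad'' subspaces.

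\item \emph{Monodromy.} Moving the branch points twice round a suitable loop acts on each twist by two complex reflections, whose eigenvalues are values of $\psi$. This shows both that most twists have large monodromy and that different twists are independent. It replaces the mapping class group computation of \cite[Sec.~8]{LV}.
\end{enumerate}

Several ideas are borrowed, in addition to the strategy of \cite{LV}. Uniformity comes from comparing nearby fibres and using compactness, as in \cite{LT}; see also Nasserden--Xiao \cite{NX}. The double covers are Kodaira's \cite{Kod}, and the use of such covers for rational points is due to Parshin \cite{Par}. Twisting by torsion characters of an abelian variety, and balancing Hodge weights over $\Q$ rather than at one place, are both used by Lawrence--Sawin \cite{LS}. Our calculations in twisted homology are of the kind found in Deligne--Mostow \cite{DMo}. For other results on the monodromy of Kodaira families, see Salter--Tshishiku \cite{ST} and Landesman--Litt--Sawin \cite{LLS}.

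\section{$p$-adic period mappings}\label{s:period}

This section states what we need from $p$-adic Hodge theory. Throughout the note, a \emph{curve} over a scheme is smooth and projective with geometrically connected fibres, and $G_K$ is the absolute Galois group of a field $K$.

\begin{notation}\leavevmode
\begin{itemize}
\item Let $p$ be odd, and let $L/\Q_p$ be finite and unramified, with residue field $k$.
\item Let $\cM$ be a smooth $\OO_L$-scheme, let $\cU\to\cM$ be smooth of relative dimension one, and let $\cZ\to\cU$ be a curve.
\item Let $\Omega\subseteq\cU(\OO_L)$ be a residue disk. Choose local coordinates $s=(s_1,\dots,s_d)$ on $\cM$ and $t$ along the fibres, so that $\Omega=(p\OO_L)^d\times p\OO_L$. Write $\Omega_s$ for the slice on which $s$ is fixed.
\item The curves $\cZ_b$, for $b\in\Omega$, have the same special fibre $Z_0$. Put $H=H^1_\crys(Z_0/\OO_L)\otimes\bar L$, and let $\phi$ be the linear automorphism of $H$ induced by the $k$-Frobenius of $Z_0$.
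\item For a crystalline $\Q_p$-representation $W$ of $G_L$, put $\D(W)=D_\crys(W)\otimes_L\bar L$. It carries a filtration and a linear automorphism $\phi$, the $[L:\Q_p]$-th power of the crystalline Frobenius.
\end{itemize}
\end{notation}

Subrepresentations of crystalline representations are crystalline, and $\D$ is an exact tensor functor which preserves dimensions \cite{Fon}. We use two further standard facts.
\begin{enumerate}[(a)]
\item For $b\in\Omega$, the representation $H^1_\et(\cZ_{b,\bar L},\Q_p)$ is crystalline, and there are isomorphisms
\begin{equation}\label{eq:comp}
\D\bigl(H^1_\et(\cZ_{b,\bar L},\Q_p)\bigr)\cong H^1_\dR(\cZ_{b,\bar L})\cong H,
\end{equation}
functorial in the curve and compatible with unramified extension of $L$. The first respects filtrations and the composite respects $\phi$ \cite{Fal89,BO}.
\item The resulting identifications between the spaces $H^1_\dR(\cZ_{b,\bar L})$ are given by the formal horizontal sections of the Gauss--Manin connection \cite[Ch.~V]{Ber}. These have a basis whose entries are divided power series in $s,t$ over $\OO_L$ \cite[Sec.~3]{Katz}.
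\end{enumerate}

Call a power series in $s,t$ \emph{convergent} if its coefficients lie in a finite extension of $L$ and it converges on the closed polydisk of radius $|p|$. Divided power series are convergent, because $p$ is odd. Let $\mathcal F$ be a direct summand of the Hodge bundle over $\OO_{L'}[[s,t]]$, with $L'/L$ finite and unramified. By (b), the \emph{period map} $b\mapsto\mathcal F_b\subseteq H$ has convergent Pl\"ucker coordinates.

\begin{remark}\label{r:complex}
Fix $s$ and an isomorphism $\bar L\cong\C$. On $\Omega_s$, the period map is computed by writing the Hodge bundle in a formal horizontal basis of an algebraic connection. The Taylor series at $t=0$ of the complex period map of $\cZ$ over $\cU_s(\C)$ is computed in the same way, so the two series agree. Hence a polynomial in the Pl\"ucker coordinates which does not vanish identically along the complex period map gives a non-zero series in $t$. This observation comes from \cite[Sec.~3]{LV}.
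\end{remark}

\section{Period mappings in families}

The following lemma is all that we need in order to vary the curve.

\begin{lemma}\label{l:zeros}
Let $B\subseteq\Omega$. Suppose that for each $s\in(p\OO_L)^d$ there is a convergent series $f$ which vanishes on $B$ and for which $f(s,t)\in\bar L[[t]]$ is non-zero. Then $\#(B\cap\Omega_s)$ is bounded independently of $s$.
\end{lemma}

\begin{proof}
Given $s$ and $f$, write $f(s',pz)=\sum_n a_n(s')z^n$. The $a_n$ are continuous and tend to zero uniformly. Choose $j$ with $a_j(s)\ne0$, and then $N$ such that $|a_n(s')|<|a_j(s)|$ for all $n>N$ and all $s'$. For $s'$ near $s$ we have $|a_j(s')|=|a_j(s)|$, so by Strassmann's theorem $f$ has at most $N$ zeroes on $\Omega_{s'}$. Finitely many such neighbourhoods cover $(p\OO_L)^d$.
\end{proof}

\section{Kodaira families}\label{s:kodaira}

Let $(C,x)$ be a pointed curve of genus $g$ over a $\Z[1/2]$-scheme. A \emph{tower} on $(C,x)$ is a sequence of curves
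\[ X'\longrightarrow X\longrightarrow C \]
together with a section $y$ of $X$ above $x$. Here $X\to C$ is an \'etale double cover, with involution $\sigma$, and $X'\to X$ is a double cover branched exactly along $y+\sigma y$. The two covers are given by square roots of $\OO_C$ and of $\OO_X(y+\sigma y)$, where a square root of a line bundle $\mathcal B$ means a pair $(\cN,\ \cN^{\otimes2}\cong\mathcal B)$. From now on
\[ h=2g-1 \]
denotes the genus of $X$.

\begin{lemma}\label{l:towers}\leavevmode
\begin{enumerate}[i)]
\item There are a finite extension $K/F$ and a finite set $S_K$ of primes of $K$, containing those above $6$ and $S$, with the following property. For every curve $C/\OO_{F,S}$ of genus $g$ and every $x\in C(F)$, there exist over $\OO_{K,S_K}$ a level $3$ structure on $C$ and a tower on $(C,x)$.
\item For a pointed curve over a henselian local $\Z[1/2]$-algebra $R$, each tower on the closed fibre lifts to $R$, uniquely up to isomorphism.
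\end{enumerate}
\end{lemma}

\begin{proof}
i) Add the primes above $6$ to $S$. By properness, $x$ extends to a section. The $6$-torsion of $\Jac(C)$ becomes rational over an extension of bounded degree unramified outside $S$. This gives the level structure, and a point of order two, rigidified along $x$, gives $X$ and $y$. The halves of $[y+\sigma y]$ in the Picard scheme of $X$ form a finite \'etale scheme of degree $2^{2h}$, which acquires a point over a further such extension. By Hermite's theorem, all these fields lie in one number field $K$. Take $S_K$ so large that $\OO_{K,S_K}$ is a principal ideal domain. The chosen half is then represented by a square root of $\OO_X(y+\sigma y)$.

ii) On a pointed curve over $R$, the class of a square root of $\mathcal B$ is a point of a finite \'etale $R$-scheme. The square roots in a given class form, up to isomorphism, a torsor under $R^\times/R^{\times2}$, and each has automorphism group $\{\pm1\}$. By Hensel's lemma, none of these data changes on passing to the residue field. Apply this to lift $X$, lift $y$ by \'etaleness, and apply it again to lift $X'$.
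\end{proof}

Let $q$ be an odd prime invertible on the base, and put $A=\Jac(X)[q]$. Let $Z\to X'$ be the pullback of multiplication by $q$ along
\[ X'\longrightarrow X\xrightarrow{\ z\mapsto[z-y]\ }\Jac(X). \]
Geometrically, $Z$ is the fibre product of $X'$ with the maximal abelian \'etale cover of $X$ of exponent $q$. These covers have coprime degrees, so $Z$ is a curve. It carries an action of $A\times\{\pm1\}$. A superscript ``$-$'' will denote the part of its cohomology on which $\{\pm1\}$ acts non-trivially, and a subscript $\psi$ the eigenspace of a character $\psi$ of $A$.

Over an algebraically closed field of characteristic zero, every $\psi$ satisfies
\begin{equation}\label{eq:hodge}
\dim H^1_\dR(Z)^-_\psi=2h,\qquad \dim\Fil^1H^1_\dR(Z)^-_\psi=h.
\end{equation}
Indeed, the corresponding summand of the direct image of $\OO_Z$ on $X$ is a line bundle of degree $-1$. Its $H^1$ has dimension $h$ by Riemann--Roch, and Serre duality gives the same dimension for the eigenspaces of $H^0(Z,\Omega^1)^-$.

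\section{Monodromy}\label{s:monodromy}

Fix a tower over $\C$ and put $V_\psi=H^1(Z,\C)^-_\psi$. As $y$ moves in $X$, the cover $Z\to X$ deforms uniquely with its branch points $y,\sigma y$. This gives a holomorphic family over the universal cover $\tilde X$ of $X$, and hence period maps $\Phi_\psi\colon\tilde X\to\Gr(h,V_\psi)$.

\begin{proposition}\label{p:monodromy}
There is a constant $c=c(g)$ with the following property. For every tower over $\C$ and every odd prime $q$, there are a non-zero $a\in A$ and a set $E$ of at most $cq^{2h-1}$ characters of $A$ such that, for every $m\ge1$, any $7m$ characters outside $E$ with distinct values at $a$ include characters $\psi_1,\dots,\psi_m$ for which
\[ (\Phi_{\psi_1},\dots,\Phi_{\psi_m})\colon\tilde X\longrightarrow\prod_{i=1}^m\Gr(h,V_{\psi_i}) \]
has Zariski dense image.
\end{proposition}

To prove this we let $\psi$ range over the whole torus $T=\Hom(H_1(X,\Z),\C^\times)$. The characters of $A=H_1(X,\Z/q)$ are the $q$-torsion points of $T$. Put $U=X\setminus\{y,\sigma y\}$, and let $\varepsilon\colon H_1(U,\Z)\to\{\pm1\}$ be the character defining $X'$. For $\psi\in T$, let $\cL_\psi$ be the rank one local system on $U$ with monodromy $\varepsilon\psi$, and set
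\[ V_\psi=H_1(U,\cL_\psi). \]
By Poincar\'e duality on $Z$, this extends the previous notation, up to a harmless choice between $\psi$ and $\psi^{-1}$. The surface $U$ is homotopy equivalent to a wedge of $2h+1$ circles and $\cL_\psi$ is never trivial, so the $V_\psi$ form an algebraic vector bundle of rank $2h$ on $T$.

We shall repeatedly use that a non-trivial rank one local system on an annulus is acyclic. Since $\cL_\psi$ has monodromy $-1$ round each puncture, $V_\psi$ is therefore also the Borel--Moore homology of $\cL_\psi$. In particular, for unitary $\psi$, intersection of cycles defines a non-degenerate skew-Hermitian form $\langle\ ,\ \rangle$ on $V_\psi$.

By a \emph{loop} we mean an oriented, smoothly embedded, non-separating circle $\gamma\subset X$ through exactly one of the punctures. The open arc $\gamma\cap U$, with a non-zero flat section, defines a class $v_\gamma\in V_\psi$. On a thin annulus $N=(\mathbb R/\Z)\times[-2,2]$ about $\gamma$, define
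\[ P_\gamma(\theta,z)=(\theta+2f(z),z), \]
where the smooth function $f$ is $1$ on $[-1,1]$ and $0$ near $\pm2$. Extend $P_\gamma$ by the identity. It pushes the puncture twice round $\gamma$, and is the product of the squares of two opposite Dehn twists. Thus it acts trivially on $H_1(X,\Z)$ and on $H_1(U,\Z/2)$, and so preserves $\cL_\psi$. Lift it to $\cL_\psi$ so that it is the identity over the connected set $U\setminus N$. The resulting automorphism of $V_\psi$ is algebraic in $\psi$, since the construction applies equally to the universal local system over $T$.

\begin{lemma}\label{l:reflection}
If $\psi(\gamma)^2\neq1$, then $v_\gamma\ne0$, and $P_\gamma$ acts by $\psi(\gamma)^{\pm2}$ on $v_\gamma$ and trivially on a complementary hyperplane. For unitary $\psi$, this hyperplane is $v_\gamma^\perp$.
\end{lemma}

The sign depends only on orientation conventions, and we take it to be $+$.

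\begin{proof}
Let $R\subset N\cap U$ be the punctured annulus $|z|\le1$. On the two annuli $1\le|z|\le2$, the monodromies are $\psi(\gamma)$ and $-\psi(\gamma)$ in some order. Both annuli are acyclic, so Mayer--Vietoris gives
\[ V_\psi=H_1(R,\cL_\psi)\oplus H_1(U\setminus N,\cL_\psi). \]
The summands have disjoint supports, so they are orthogonal when $\psi$ is unitary. The first has dimension $-\chi(R)=1$. It is spanned by $v_\gamma$, because $R\setminus\gamma$ consists of two acyclic annuli. On the second, $P_\gamma$ is the identity. Over $R$, the lift of $P_\gamma$ covers the identity and is therefore a scalar. To find it, follow a segment from $z=2$ to $z=1$. Its image under $P_\gamma$ differs from it by two turns round the annulus, so the scalar is $(\pm\psi(\gamma))^2$.
\end{proof}

Call a loop $\gamma$ through $y$ \emph{admissible} if $\gamma$ and $\sigma\gamma$ are disjoint and have linearly independent classes in $H_1(X,\Q)$. When $y$ travels twice round such a loop, $\sigma y$ travels twice round $\sigma\gamma$. The cover $Z$ then returns to itself, with monodromy
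\[ M_\gamma=P_\gamma P_{\sigma\gamma}. \]
So the image of any product of the period maps $\Phi_\psi$ is stable under $M_\gamma^{\pm1}$. The two factors of $M_\gamma$ have disjoint supports. By Lemma \ref{l:reflection}, the eigenvalues of $M_\gamma$ on $V_\psi$ are
\begin{equation}\label{eq:eigen}
\psi(\gamma)^2,\quad\psi(\sigma\gamma)^2,\quad1,\dots,1
\end{equation}
for $\psi$ in a dense subset of $T$, and hence for all $\psi$.

We now choose $h+1$ admissible loops. The cover $X\to C$ is obtained by cutting $C$ along a non-separating circle and gluing two copies crosswise. Thus $X=X_1\cup\sigma X_1$, where $X_1$ has genus $g-1$, contains $y$ in its interior, and has two boundary circles, each non-separating in $X$. We may view $X_1$ as a regular neighbourhood of $h$ circles $\gamma_1,\dots,\gamma_h$ which cross pairwise transversally at $y$ and are otherwise disjoint. Indeed, such an oriented neighbourhood has Euler characteristic $1-h$ and $\gcd(h+1,2h)=2$ boundary circles. For $i\ne j$ we have $\gamma_i\cdot\gamma_j=\pm1$ and $\sigma\gamma_i\cdot\gamma_j=0$, so each $\gamma_i$ is admissible.

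Next, lift an isotopy of $C$ to a $\sigma$-equivariant isotopy of $X$ carrying $\sigma y$ to $y$. It carries $\sigma\gamma_1$ to an admissible loop $\gamma_0$ homologous to $\sigma\gamma_1$. After a small perturbation, $\gamma_0$ is transverse to the $\gamma_i$ and $\sigma\gamma_i$ with $i\ge1$. Let $\Gamma$ be the free group on $h+1$ letters, acting on each $V_\psi$ through $M_{\gamma_0},\dots,M_{\gamma_h}$.

\begin{lemma}\label{l:generic}
Let $\psi\in T$ be unitary, with algebraically independent values on a basis of $H_1(X,\Z)$. Then $\Gamma$ has Zariski dense image in $\GL(V_\psi)$.
\end{lemma}

\begin{proof}
Write $V=V_\psi$, and let $\fg$ be the Lie algebra of the Zariski closure. For admissible $\gamma$, the first two eigenvalues in \eqref{eq:eigen} are multiplicatively independent, so the powers of $M_\gamma$ are Zariski dense in a torus of rank two. Hence $\fg$ contains the orthogonal projection onto each of the vectors
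\begin{equation}\label{eq:vectors}
v_{\gamma_0},\quad v_{\gamma_1},\dots,v_{\gamma_h},\quad v_{\sigma\gamma_1},\dots,v_{\sigma\gamma_h}.
\end{equation}
The last $2h$ of these span $V$, by the long exact sequence in Borel--Moore homology, because the complement of their arcs in $U$ consists of two acyclic annuli.

Join two of the vectors \eqref{eq:vectors} if they are not orthogonal. We claim that the resulting graph is connected. The values of $\psi$ generate a ring $\Lambda\cong\Z[H_1(X,\Z)]$ of Laurent polynomials, over which $\cL_\psi$ is defined. Define each $v_\gamma$ using a generating section over $\Lambda$. A transverse crossing of two arcs in $U$ then contributes a monomial, with a sign, to their intersection number. Let $\gamma$ and $\delta$ be transverse loops.
\begin{itemize}
\item Suppose that they pass through different punctures and that $\gamma\cdot\delta$ is odd. Then $\langle v_\gamma,v_\delta\rangle$ is a sum of an odd number of signed monomials, so it is non-zero.
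\item Suppose that they pass through the same puncture. Truncate $\gamma$ at a small circle about the puncture. One turn round this circle, starting with a section $w$, has boundary $-w-w=-2w$. We therefore obtain a compact cycle representing $v_\gamma$ by attaching one turn, with coefficient $\pm\frac12$, to each end of the truncated arc. Each of the two turns crosses each of the two ends of $\delta$ once. Up to sign, the sections at the two ends of $\gamma$ differ by $\psi(\gamma)$, and those of $\delta$ by $\psi(\delta)$. All other crossings contribute elements of $\Lambda$. So, for some monomial $\mu$,
\[ 2\langle v_\gamma,v_\delta\rangle\equiv\mu\,(1+\psi(\gamma))(1+\psi(\delta))\pmod{2\Lambda}. \]
This is non-zero, since $\Lambda/2\Lambda$ is a domain and neither loop is null-homologous.
\end{itemize}
The second case joins all the $v_{\gamma_i}$ to each other, and all the $v_{\sigma\gamma_i}$ in \eqref{eq:vectors} to each other. The first joins $v_{\gamma_0}$ to $v_{\sigma\gamma_2}$. This proves the claim.

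A non-zero $\fg$-stable subspace cannot be orthogonal to all the vectors \eqref{eq:vectors}. It therefore contains one of them, and by connectedness it contains them all. So $\fg$ acts irreducibly on $V$.

We finish with a classical argument (cf.\ \cite{Kos}). Let $e\in\fg$ be one of the projections, with image $I$ and kernel $I'$. Under $\operatorname{ad}e$ we have $\fg=\fg_{-}\oplus\fg_0\oplus\fg_+$, where $\fg_-\subseteq\Hom(I,I')$, $\fg_+\subseteq\Hom(I',I)$, and $\fg_0$ preserves $I$ and $I'$. The subspace $I+\fg_-I$ is $\fg$-stable, so it is $V$. As $\dim I=1$, this gives $\fg_-=\Hom(I,I')$. Dually, $\fg_+=\Hom(I',I)$. These two spaces and $e$ generate $\mathfrak{gl}(V)$.
\end{proof}

\begin{proof}[Proof of Prop.\ \ref{p:monodromy}]
By Burnside's theorem, the set of $\psi\in T$ for which the adjoint action of $\Gamma$ on $\pgl(V_\psi)$ is irreducible is Zariski open. It is non-empty by Lemma \ref{l:generic}. Its complement thus lies in the zero set of a non-zero polynomial in the $2h$ coordinates of $T$, of degree $c$ say. Such a polynomial has at most $cq^{2h-1}$ zeroes in $\mu_q^{2h}$, and we let $E$ be the set of these zeroes. The topological type of $(X,\sigma,y)$ depends only on $g$, and there are finitely many choices of $\varepsilon$. So $c$ can be taken to depend only on $g$.

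Let $\psi\notin E$ be a character of $A$. Then $\Gamma$ has infinite image in $\PGL(V_\psi)$. Otherwise, as its determinants have absolute value one, it would preserve a positive definite Hermitian form. It also preserves the form $i\int_Z\omega\wedge\bar\eta$, which has signature $(h,h)$ by \eqref{eq:hodge}. The two forms would differ by a non-scalar endomorphism commuting with $\Gamma$, contrary to the irreducibility of $\pgl(V_\psi)$.

Let $a\in A$ be the class of $\gamma_1$. It is non-zero because $\gamma_1\cdot\gamma_2=\pm1$. By \eqref{eq:eigen}, $M_{\gamma_1}$ has at most seven distinct eigenvalues on $\pgl(V_\psi)$, and one of them is $\psi(a)^2$. As $q$ is odd, the $\Gamma$-module $\pgl(V_\psi)$ determines $\psi(a)$ up to seven possibilities. From the $7m$ given characters we can therefore choose $\psi_1,\dots,\psi_m$ such that the irreducible modules $\pgl(V_{\psi_i})$ are pairwise non-isomorphic.

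Consider the Zariski closure of the image of $\Gamma$ in $\prod_i\PGL(V_{\psi_i})$. Its Lie algebra is a $\Gamma$-submodule of $\bigoplus_i\pgl(V_{\psi_i})$, so it is the sum of some of the summands. It projects non-trivially to each summand, because $\Gamma$ has infinite image in each factor. The closure is therefore the whole group. This group preserves the Zariski closure of the image of the period map and is transitive on $\prod_i\Gr(h,V_{\psi_i})$, so the image is dense.
\end{proof}

\section{Reduction steps}

We next reduce Theorem \ref{t:main} to a statement about one residue disk. The two global lemmas that we need go back to Faltings \cite{Fal83}, and versions of both are used in \cite{LV,LS}. We include their proofs.

\begin{lemma}\label{l:finite}
Fix a number field $K$, a finite set $S'$ of primes containing those above $p$, and an integer $n$. As $Z$ ranges over the curves of genus $n$ over $\OO_{K,S'}$, the $G_K$-representations $H^1_\et(Z_{\bar K},\Q_p)$ have only finitely many semisimplifications.
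\end{lemma}

\begin{proof}
By Hermite, the Galois extensions of $K$ of degree at most $p^{8n^2}$ unramified outside $S'$ generate a finite extension $K'$. By Chebotarev, there is a finite set $\Sigma\subset G_K$ of geometric Frobenius elements, at primes outside $S'$, which surjects onto $\Gal(K'/K)$. By Weil, the traces of these elements are bounded integers. It suffices to show that these traces determine the character.

Given two such representations $\rho,\rho'$, let $R$ be the $\Z_p$-span of $(\rho\oplus\rho')(G_K)$. It is an algebra, free of rank at most $8n^2$ over $\Z_p$. Hence $G_K\to(R/pR)^\times$ factors through $\Gal(K'/K)$, and by Nakayama's lemma the image of $\Sigma$ spans $R$. If the traces of $\rho$ and $\rho'$ agree on $\Sigma$, they therefore agree on $G_K$.
\end{proof}

\begin{lemma}\label{l:weight}
Let $p$ be unramified in a number field $K$, let $Z/K$ be a curve with good reduction above $p$, and let $W\subseteq H^1_\et(Z_{\bar K},\Q_p)$ be $G_K$-stable. Then some place $v\mid p$ satisfies
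\[ \dim\Fil^1\D(W|_{G_{K_v}})\ge\tfrac12\dim W. \]
\end{lemma}

\begin{proof}
Denote the left hand side by $d_v$. The representation $\Ind_{G_K}^{G_\Q}W$ is crystalline at $p$, and its $D_\crys$ is the sum of the $D_\crys(W|_{G_{K_v}})$, viewed over $\Q_p$. The filtration jumps are $0$ and $1$, so the determinant $\chi$ has its jump at $e=\sum_{v\mid p}[K_v:\Q_p]d_v$. A crystalline character of $G_{\Q_p}$ is an unramified twist of a power of the cyclotomic character, so $\chi\chi_{\mathrm{cyc}}^{e}$ is unramified at $p$. It is ramified at only finitely many primes, so by Kronecker--Weber it has finite order.

Now evaluate $\chi$ on a geometric Frobenius at a large prime $\ell$. The result is $\ell^e$ times a root of unity, and by Weil its absolute value is $\ell^{[K:\Q]\dim W/2}$. So $\frac12\dim W$ is a weighted average of the $d_v$.
\end{proof}

\begin{notation}\label{n:local}
Let $\cM$ be the fine moduli scheme of curves of genus $g$ with level $3$ structure, which is smooth and of finite type over $\Z[1/3]$ \cite[Sec.~5]{DMu}. Let $\cC\to\cM$ be the universal curve. Let $L/\Q_p$ be finite and unramified, with $p>3$ and residue field $k$. Fix a point of $\cC(k)$, with residue disk $\Omega$, and a tower $\tau=(X_0'\to X_0\to C_0)$ on the corresponding pointed curve.

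By Lemma \ref{l:towers} ii), $\tau$ lifts to every $b\in\Omega$. For an odd prime $q\ne p$, we obtain curves $Z_b/\OO_L$ as in Section \ref{s:kodaira}. Put $A_0=\Jac(X_0)[q](\bar k)$. Then $A_0\rtimes G_L$ acts on
\[ \rho_b=H^1_\et(Z_{b,\bar L},\Q_p)^-. \]
\end{notation}

\begin{proposition}\label{p:local}
There is a constant $q_0(g,L)\ge p$ such that the following holds for all $\Omega$ and $\tau$ and all primes $q>q_0(g,L)$. Let $W$ be a $\Q_p$-representation of $A_0\rtimes G_L$ which is crystalline for $G_L$ and has $\dim\Fil^1\D(W)\ge\frac12q^{2h}$. Then
\[ \#\{b\in\Omega_s\mid W\textrm{ embeds in }\rho_b\} \]
is bounded independently of $s$.
\end{proposition}

\begin{proof}[Proof of Thm.\ \ref{t:main} assuming Prop.\ \ref{p:local}]
Take $K$ and $S_K$ from Lemma \ref{l:towers}. Choose a prime $p$ which is unramified in $K$ and lies below no prime of $S_K$. Then choose a prime $q$ larger than $q_0(g,K_v)$ for all $v\mid p$. Let $S'$ consist of $S_K$ and the primes above $pq$. Below, a ``finite list'' is always independent of $C$ and $x$.

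For each $C$, fix a level $3$ structure over $\OO_{K,S_K}$, and for each $x\in C(F)$, fix a tower. We obtain a curve $Z$ over $\OO_{K,S_K}[1/q]$ and a $G_K$-module $A$ of order $q^{2h}$ unramified outside $S'$. By Hermite, $A$ belongs to a finite list. Let $W$ be the socle of the representation
\[ V=H^1_\et(Z_{\bar K},\Q_p)^- \]
of $A\rtimes G_K$, that is, the sum of its irreducible subrepresentations. Each of these is a quotient of $\Ind_{G_K}^{A\rtimes G_K}W'$ for some irreducible $G_K$-subrepresentation $W'$ of $V$. The genus of $Z$ depends only on $g$ and $q$. By Lemma \ref{l:finite}, the pair $(A,W)$ therefore belongs to a finite list.

Every character of $A$ occurs in $W\otimes\bar\Q_p$. To see this, consider an orbit of characters under $G_K\times G_{\Q_p}$, where the first factor acts on $A$ and the second on the values. The orbit cuts out a subrepresentation of $V$, which is non-zero by \eqref{eq:hodge} and so contains an irreducible one. The characters occurring in the latter form a non-empty stable subset of the orbit, hence the whole orbit. Thus $\dim W\ge q^{2h}$, and Lemma \ref{l:weight} gives a place $v\mid p$ with $\dim\Fil^1\D(W|_{G_{K_v}})\ge\frac12q^{2h}$.

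Put $L=K_v$. Let $b\in\cC(\OO_L)$ be the point defined by $(C,x)$, let $\Omega$ be its residue disk, and let $\tau$ be the reduction of the chosen tower. There are finitely many possibilities for $\Omega$ and, up to isomorphism, for $\tau$. By Lemma \ref{l:towers} ii), our tower is isomorphic over $\OO_L$ to the lift of $\tau$ to $b$. This identifies $A$ with $A_0$ in one of finitely many ways, and makes $W$ a representation of $A_0\rtimes G_L$ which embeds in $\rho_b$.

We have now given each $x\in C(F)$ a label $(v,\Omega,\tau,W)$ from a finite list. The points of one curve $C$ with a given label define distinct points of a single slice $\Omega_s$. Proposition \ref{p:local} bounds their number independently of $C$, and summing over the labels gives $N(F,S,g)$.
\end{proof}

\section{Local argument}

We keep Notation \ref{n:local}. By Lemma \ref{l:towers} ii), $\tau$ extends to the henselisation of $\cC_{\OO_L}$ at the chosen point, and so to an \'etale neighbourhood $\cU$ with the same residue disk $\Omega$. The $Z_b$ are thus the fibres of a curve $\cZ\to\cU$, and Section \ref{s:period} applies.

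Choose a finite unramified extension $L'/L$ which contains $\mu_q$ and for which $G_{L'}$ acts trivially on $A_0$. Then $A_0$ acts on $\cZ$ over $\OO_{L'}[[s,t]]$, and the Hodge bundle splits into eigenbundles. Write $H_\psi$ for the $\psi$-eigenspace of $H^-$. By \eqref{eq:hodge}, it has dimension $2h$, and we have period maps
\[ \Phi_\psi\colon\Omega\longrightarrow\Gr(h,H_\psi). \]
Let $\Fr$ denote the $k$-Frobenius. On $Z_{0,\bar k}$ we have $\Fr\circ a=\Fr(a)\circ\Fr$ for all $a\in A_0$, and so
\[ \phi(H_\psi)=H_{\psi\circ\Fr}. \]

\begin{proof}[Proof of Prop.\ \ref{p:local}]
With $c$ as in Proposition \ref{p:monodromy}, put
\[ m=4h+1,\qquad r=28hm,\qquad q_0=\max\bigl\{p,\ 4h(c+r),\ (1+(\#k)^{r/2})^{2h}\bigr\}. \]
Let $q>q_0$. By the Weil bound, $\Jac(X_0)$ has fewer than $q$ points over each extension of $k$ of degree less than $r$. Hence
\begin{equation}\label{eq:orbit}
\Fr^ja\ne a\qquad\textrm{for all }0\ne a\in A_0\textrm{ and }0<j<r.
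\end{equation}

Let $B$ be the set of $b\in\Omega$ such that $W$ embeds in $\rho_b$. We may assume that it is non-empty. Put $D=\D(W)$. Computing $D$ over $L'$ shows that $A_0$ acts on it, preserving the filtration. By \eqref{eq:comp}, each $b\in B$ gives an injection
\[ u_b\colon D\longrightarrow H^- \]
which commutes with $\phi$ and $A_0$ and sends $\Fil^1D_\psi$ into $\Phi_\psi(b)$ for every $\psi$. In particular, $\dim D_\psi\le2h$, $\dim\Fil^1D_\psi\le h$ and $\phi(D_\psi)=D_{\psi\circ\Fr}$.

Fix $s$. We shall construct a series $f$ as in Lemma \ref{l:zeros}. Choose an isomorphism $\bar L\cong\C$, and apply Proposition \ref{p:monodromy} to the tower at $(s,0)\in\Omega$. This gives a non-zero $a\in A_0$ and a set $E$ of characters.

We first find suitable characters in one Frobenius orbit. At least $q^{2h}/(2h)$ characters $\psi$ have $\Fil^1D_\psi\neq0$. Discard those which lie in $E$, and those with $\psi(\Fr^ja)=\psi(a)$ for some $0<j<r$. By \eqref{eq:orbit}, at most $(c+r)q^{2h-1}$ are discarded. The set $\Psi$ of those remaining thus has at least $q^{2h}/(4h)$ elements. As $\psi$ runs over all $q^{2h}$ characters, the average of
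\[ \#\{0\le j<r\mid\psi\circ\Fr^j\in\Psi\} \]
is therefore at least $r/(4h)=7m$. Fix $\psi$ for which this number is at least $7m$. By the definition of $\Psi$, the corresponding characters $\psi\circ\Fr^j$ have distinct values at $a$. Proposition \ref{p:monodromy} selects $m$ of them, say $\psi_i=\psi\circ\Fr^{j_i}$, whose complex period map has Zariski dense image in
\[ \mathcal H=\prod_{i=1}^m\Gr(h,H_{\psi_i}). \]

Choose non-zero vectors $w_i\in\Fil^1D_{\psi_i}$. Let $Y\subseteq\mathcal H$ be the Zariski closure of the set of tuples $(F_1,\dots,F_m)$ for which some injective linear map $u\colon D_\psi\to H_\psi$ satisfies
\[ \phi^{j_i}u\,\phi^{-j_i}(w_i)\in F_i\qquad(1\le i\le m). \]
If $b\in B$, then $(\Phi_{\psi_i}(b))_i$ lies in $Y$, as we see by taking $u=u_b|_{D_\psi}$. The maps $u$ form a variety of dimension at most $4h^2$. For fixed $u$, each $F_i$ must contain a given non-zero vector, which is a condition of codimension $h$. Since $m>4h$,
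\[ \dim Y\le 4h^2+m(h^2-h)<mh^2=\dim\mathcal H. \]

Choose a multihomogeneous polynomial in the Pl\"ucker coordinates which vanishes on $Y$ but not on $\mathcal H$, and let $f$ be its composite with $(\Phi_{\psi_i})_i$. Then $f$ is convergent and vanishes on $B$. By Remark \ref{r:complex} and the density of the complex period map, $f(s,t)\neq0$. Since $s$ was arbitrary, Lemma \ref{l:zeros} gives the required bound.
\end{proof}

\begin{remark}
The hypothesis $g\ge2$ is what provides admissible loops: in genus one, $\sigma$ is a translation and $\gamma$ is homologous to $\sigma\gamma$. As in \cite{LT}, the use of compactness means that we do not obtain an explicit value of $N(F,S,g)$. The argument also neither uses nor proves that there are only finitely many curves $C$.
\end{remark}

\end{document}
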